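\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\f}{Fr\'echet }
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\etal}{\emph{et al.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}

\title{Computing the \f Distance by Lowering a Ceiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \f distance between polygonal curves with $m\le n$ edges can be compared with a threshold in $O(mn)$ elementary geometric operations, for every convex distance function and in every dimension. In this generality, known methods lose a logarithmic factor when computing the distance itself. We give a simple Las Vegas algorithm that uses $O(mn+n\log^{1+\eta}n)$ operations and linear space in expectation, for any fixed $\eta>0$. We also prove that $\Omega(mn)$ operations are needed, already for black-box norms in $\R^3$. The bound is therefore optimal whenever $m\ge\log^{1+\eta}n$. For the Euclidean distance in $\R^d$ we obtain $O(mnd)$ expected time for all $m$, $n$ and $d$. For polyhedral distances with $k\le m^{1/20}$ facets and polynomially bounded integer data, we reduce the running time from $O(mnk)$ to $O(mnk^{1/2+\eta}\log n)$.
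\end{abstract}

\section{Introduction}

Many tasks on trajectories and shapes require a number that says how alike two curves are. The \emph{\f distance} is a standard choice, because it respects the order of the points along the curves. It is usually pictured with a person on one curve and a dog on the other. Both go from start to finish without turning back, and the distance is the least length of leash with which they can do so. The leash may be measured by any convex distance function.

\paragraph{Related work.}
Let the curves have $m\le n$ edges. Alt and Godau~\cite{AG} decide in $O(mn)$ time whether the distance is at most a given value, and they compute it in $O(mn\log n)$ time by parametric search. Random sampling can replace parametric search~\cite{CW,HR}, but the logarithm remains.

Buchin, Buchin, van Leusden, Meulemans and Mulzer~\cite{leash} avoid the search. For a general convex distance function, their algorithm performs $O(mn)$ operations on a dynamic upper envelope. This takes $O(nk\log k+mnkd)$ time for a polyhedral distance with $k$ facets in $\R^d$, $O(nd\log d+mnd)$ time for $L_\infty$, and $O(mn(d^2+d\log n))$ time for $L_1$. For the Euclidean distance it takes $O(mn(d+\log^2n))$ time, and they conjectured that quadratic time is attainable.

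Later exact algorithms concentrate on the Euclidean distance in constant dimension and rely on table lookup. After the work of Buchin \etal~\cite{soviets} and of Cheng and Huang~\cite{ChH}, Chan and Hair~\cite{CH} reached time $O(n^2(\log\log n)^{O(1)}/\log^2n)$. Their passage from decision to optimization loses a factor $(\log\log n)^{O(1)}$. These algorithms use the fact that a small block of the input has few combinatorial types. For general convex distances, and in high dimension, we know of no improvement on~\cite{AG,leash}. Blank \etal~\cite{quick} recently removed the logarithm from approximation algorithms for $c$-packed curves. Bringmann~\cite{Br} showed that a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis.

\paragraph{Contribution.}
We remove the cost of the upper envelope from the general theorem of~\cite{leash}. Our algorithm accesses the distance function through two operations, each involving one edge and at most two vertices. If they take time $\tau$, the expected running time is
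\[
O\bigl(\tau\,(mn+n\log^{1+\eta}n)\bigr)
\]
for any fixed $\eta>0$ (Section~\ref{sec:framework}). No bound on the dimension or on the algebraic complexity of the distance function is needed.

For $L_1$ we have $\tau=O(d)$, so the dependence on $d$ drops from quadratic to linear. For polyhedral distances with $k\le m^{1/20}$ facets, a separate argument lowers the cost per cell of the decision problem from $k$ to $k^{1/2+\eta}$, and gives the exact distance for integer data (Section~\ref{sec:polyhedral}). For the Euclidean distance we remove the additive term: once the inner products of the vertices are known, $O(mn)$ expected time suffices in any dimension (Section~\ref{sec:euclidean}).

For the Euclidean distance in constant dimension and $m=n$, the algorithm of Chan and Hair remains faster than ours. We show that no such speedup exists for general norms: $\Omega(mn)$ operations are necessary even in $\R^3$ (Section~\ref{sec:lower}). Section~\ref{sec:conclusion} states what remains open.

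\section{Framework}\label{sec:framework}

\subsection{Preliminaries}

\paragraph{Curves and distances.}
Let $P\colon[0,m]\to\R^d$ and $Q\colon[0,n]\to\R^d$ be polygonal curves with vertices $p_i=P(i)$ and $q_j=Q(j)$. A \emph{convex distance function} has the form $\delta(p,q)=\min\{s\ge0: q-p\in sK\}$, where $K$ is compact and convex and has the origin in its interior. It need not be symmetric. Exchanging the curves and reflecting $K$ if necessary, we assume $m\le n$. We also assume $n\ge2$. We work on a real RAM that can draw random integers.

\paragraph{Distance terrain.}
As in~\cite{leash}, the \emph{distance terrain} is the function $T(s,t)=\delta(P(s),Q(t))$ on $[0,m]\times[0,n]$. The \f distance $\dF(P,Q)$ is the infimum of the maximum height of a path from $(0,0)$ to $(m,n)$ that is \emph{bimonotone}, that is, nondecreasing in both coordinates. The \emph{cell} in column $i$ and row $j$ is $C_{i,j}=[i,i+1]\times[j,j+1]$. On each cell, $T$ is a convex function of an affine map, and so is convex.

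Let $L_{i,j}$ and $B_{i,j}$ be the left and bottom sides of $C_{i,j}$. We regard a side $S$ as a convex function on $[0,1]$; for example, $L_{i,j}(\lambda)=T(i,j+\lambda)$. The \emph{lane} of row $j$ is the sequence $L_{1,j},\dots,L_{m-1,j}$, and the lane of column $i$ is $B_{i,1},\dots,B_{i,n-1}$. A \emph{window} is a contiguous part of a lane. There are at most $2n^3$ nonempty windows. The \emph{value} of a sequence of sides from one lane is
\[
w(S_1,\dots,S_\ell)=\min_{0\le\lambda_1\le\dots\le\lambda_\ell\le1}\ \max_t S_t(\lambda_t).
\]
The empty sequence has value $-\infty$. Passing to a subsequence cannot increase the value.

\paragraph{Elementary operations.}
The \emph{door} of $S$ at threshold $\eps$ is the interval $[a(S),b(S)]=\{\lambda:S(\lambda)\le\eps\}$. An empty door is represented by any pair with $a(S)>b(S)$. Apart from evaluating $T(0,0)$ and $T(m,n)$, we use two operations:
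\begin{enumerate}
\item given $S$ and $\eps$, compute the door and the \emph{strict door} $\{\lambda:S(\lambda)<\eps\}$;
\item given two sides $S,S'$ of a lane, possibly equal, compute $w(S,S')$.
\end{enumerate}
These are the free intervals and the critical values of Alt and Godau. Until Theorem~\ref{thm:main}, each operation counts as one step.

The second operation reduces to minimization in one variable. Let $\mu$ and $\mu'$ minimize $S$ and $S'$. Then
\begin{equation}\label{eq:pair}
w(S,S')=\begin{cases}\max\{S(\mu),S'(\mu')\}&\text{if }\mu\le\mu',\\ \min_\lambda\max\{S(\lambda),S'(\lambda)\}&\text{otherwise.}\end{cases}
\end{equation}
In the second case, the segment from an optimal pair $(\lambda_1,\lambda_2)$ to $(\mu,\mu')$ meets the diagonal, and by convexity the meeting point is also optimal.

\paragraph{Algorithm strategy.}
We keep a staircase of cells, the \emph{ceiling}, that lies above all staircases that are still useful. To test a threshold, we lower the ceiling one cell at a time until it becomes feasible. After a successful test we keep the new ceiling, since all later thresholds are smaller. Thus the successful tests together remove at most $mn$ cells.

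An unsuccessful test may waste $\Theta(mn)$ steps. We therefore give each test a random budget. When the budget runs out, we guess that the threshold is too small, and we revise the guess later if necessary. With a suitable heavy-tailed budget, the cells that are removed pay for all wrong guesses in expectation.

Extremal staircases have been used for the \f distance with shortcuts~\cite{short}. Our search is inspired by the binary search with revisable guesses of Gao \etal~\cite{Gao} and by the cutoffs of Luby \etal~\cite{LSZ}. Random critical values serve as pivots, as in~\cite{CW,HR}.

\subsection{Analysis of the distance terrain}

The first two lemmas put facts from~\cite{AG} in the form that we need.

\begin{lemma}\label{lem:window}
We have $w(S_1,\dots,S_\ell)\le\eps$ if and only if the doors at $\eps$ satisfy $a(S_s)\le b(S_t)$ for all $s\le t$. Hence $w(S_1,\dots,S_\ell)=\max_{s\le t}w(S_s,S_t)$.
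\end{lemma}
\begin{proof}
If $\lambda_1\le\dots\le\lambda_\ell$ lie in the doors, then $a(S_s)\le\lambda_s\le\lambda_t\le b(S_t)$. Conversely, take $\lambda_t=\max_{s\le t}a(S_s)$. For the formula, apply the criterion also to each pair $(S_s,S_t)$.
\end{proof}

A \emph{route} is a sequence of cells from $C_{0,0}$ to $C_{m-1,n-1}$ in which every step goes right or up. We describe it by integers $0=h_0\le h_1\le\dots\le h_m=n-1$: in column $i$, it visits the rows $h_i,\dots,h_{i+1}$. In each lane, the sides crossed by $h$ form one window, possibly empty. In column $i$ these are the $B_{i,j}$ with $h_i<j\le h_{i+1}$. In row $j$ they are the $L_{i,j}$ with $0<i<m$ and $h_i=j$.

A route is \emph{$\eps$-feasible} if all its windows have value at most $\eps$. Let $\eps^*$ be the least $\eps$ for which such a route exists. Note that $\eps^*$ is the value of a nonempty window, so $\eps^*\ge0$.

\begin{lemma}\label{lem:route}
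$\dF(P,Q)=\max\{T(0,0),T(m,n),\eps^*\}$.
\end{lemma}
\begin{proof}
Take an $\eps^*$-feasible route, and on each of its windows choose points that attain the value. Join $(0,0)$, these points in the order of the route, and $(m,n)$ by segments. Consecutive chosen points lie either on opposite sides of a cell, where they are ordered by construction, or on its left and top sides, or on its bottom and right sides. So the path is bimonotone. Each segment lies in one cell, and its highest point is an endpoint by convexity. This proves ``$\le$''.

Conversely, take a bimonotone path. For each interior grid line, mark the first time that the path meets it. Order the marks by time, breaking ties arbitrarily. Step right for each vertical line and up for each horizontal line. This gives a route, and each marked point lies on the side crossed by the corresponding step. The marked points show that no window of the route has a value above the maximum height of the path.
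\end{proof}

A route $h$ is an \emph{$\eps$-ceiling} if every $\eps$-feasible route $g$ has $g_i\le h_i$ for all $i$. It is then also a ceiling for all smaller thresholds. The \emph{top route}, with $h_i=n-1$ for $i\ge1$, is a ceiling for every threshold. The \emph{area} of $h$ is $h_1+\dots+h_{m-1}$, which lies between $0$ and $mn$. A \emph{flip} decreases one $h_i$ with $0<i<m$ and $h_{i-1}<h_i$ by one.

\begin{lemma}\label{lem:flip}
Suppose that an $\eps$-ceiling $h$ has a window $W$ with $w(W)>\eps$. From the position of $W$, we can either conclude that $\eps<\eps^*$ or name a flip that yields another $\eps$-ceiling.
\end{lemma}
\begin{proof}
Let $g$ be any $\eps$-feasible route, so $g\le h$.

Suppose that $W=L_{i,j},\dots,L_{i',j}$. Then $h_i=\dots=h_{i'}=j$. If $g_i=j$, then $g_i=\dots=g_{i'}=j$, and $g$ crosses all of $W$, which is impossible. So $g_i<j$. If $j=0$, no such $g$ exists. Otherwise $h_{i-1}<j$, and we decrease $h_i$.

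Suppose that $W$ lies in column $i$, so $h_i<h_{i+1}$. If $g_{i+1}=h_{i+1}$, then $g$ crosses all of $W$, because $g_i\le h_i$. So $g_{i+1}<h_{i+1}$. If $i+1=m$, no such $g$ exists. Otherwise we decrease $h_{i+1}$.
\end{proof}

\subsection{Algorithm}

We begin with three subroutines on windows. The second is an instance of Chan's randomized optimization technique~\cite{Ch99}.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item[(i)] Fix $\eps$. For a window that grows at one end and shrinks at the other, we can maintain whether $w\le\eps$ and whether $w<\eps$ in $O(1)$ amortized time per update.
\item[(ii)] The value of a subsequence of $\ell$ sides of a lane can be computed in $O(\ell)$ expected time.
\item[(iii)] Given $x<u$ and a lane with $\ell$ sides, we can find in $O(\ell+1)$ total time, for every side, the range of windows that start there and have their value in the open interval $(x,u)$.
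\end{enumerate}
\end{lemma}
\begin{proof}
(i) The \emph{summary} of a sequence consists of $A=\max a(S)$, of $B=\min b(S)$, and of a flag that says whether $w\le\eps$. By Lemma~\ref{lem:window}, the flag of a concatenation is true exactly if both flags are true and the $A$ of the first part is at most the $B$ of the second. So summaries can be combined in constant time.

Store the window in the standard queue made of an incoming and an outgoing stack. With each stack entry, store the summary of that entry and those below it, taken in lane order. When the outgoing stack is empty at a deletion, move the incoming stack onto it. Each side moves once, and the two top entries give the summary of the window.

By Lemma~\ref{lem:window}, $w<\eps$ holds exactly if $w(S_s,S_t)<\eps$ for all $s\le t$. We test this in the same way with strict doors, shifting each excluded endpoint inwards by a symbolic infinitesimal.

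(ii) For $\ell\le48$, try all pairs. Otherwise, split the sequence into $16$ nearly equal parts. By Lemma~\ref{lem:window}, its value is the largest value of the $120$ unions of two parts, and each union has at most $\ell/6$ sides. Go through the unions in random order. Use (i) to test whether the next one exceeds the current maximum, and recurse only if it does. The expected number of recursive calls is at most $\sum_{t\le120}1/t<5.4$. Since $5.4<6$, the expected time is linear.

(iii) For each start, find the longest window with $w\le x$ and the longest window with $w<u$. Their ends do not move back when the start advances, so two sweeps with (i) suffice.
\end{proof}

Given an $\eps$-ceiling $h$, we apply Lemma~\ref{lem:flip} repeatedly, in a fixed deterministic order, until the route is $\eps$-feasible or we learn that $\eps<\eps^*$. Let $\Delta=\Delta(h,\eps)\le mn$ be the number of flips. The procedure $\textsc{Probe}(\eps,\beta)$ runs this process on a copy of $h$, with a \emph{budget} of at most $\beta$ flips. If it reaches a feasible route, it \emph{succeeds} and replaces $h$ by that route. Otherwise it \emph{fails} and leaves $h$ unchanged.

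\begin{lemma}\label{lem:probe}
$\textsc{Probe}(\eps,\beta)$ takes $O(n+\min\{\beta,\Delta\})$ time. It succeeds if and only if $\eps\ge\eps^*$ and $\beta\ge\Delta$. In that case, $h$ remains an $\eps$-ceiling and its area drops by $\Delta$.
\end{lemma}
\begin{proof}
Only the running time needs an argument. Suppose that a flip lowers $h_i$ from $j$ to $j-1$. The window in row $j$ loses its first side, and the window in row $j-1$ gains a last side. The window in column $i-1$ loses its last side, and the window in column $i$ gains a first side. Thus Lemma~\ref{lem:tools}(i) applies in every lane. We build the queues in $O(m+n)$ time and keep a list of the lanes whose flag is false. Each flip then takes constant amortized time.
\end{proof}

Algorithm~\ref{alg:search} locates $\eps^*$ among the window values of a set $\mathcal L$ of lanes. It takes a parameter $\sigma$ with $n\le\sigma=O(mn)$ such that $\mathcal L$ has $O(\sigma)$ lanes and sides in total. By Lemma~\ref{lem:tools}, an iteration takes $O(\sigma)$ expected time, apart from its flips.

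Fix a constant $\gamma\in\{1/3,1/4,\dots\}$. A \emph{random budget with base $\sigma$} is $\beta=\sigma2^{I/\gamma}$, where $I$ is a nonnegative random integer with $\Pr[I\ge i]=2^{-i(1/\gamma-1)}$. Thus $\beta\ge\sigma$, and
\begin{equation}\label{eq:tail}
\Pr[\beta\ge z]=\Theta\bigl((\sigma/z)^{1-\gamma}\bigr)\qquad\text{for }z\ge\sigma.
\end{equation}

\begin{algorithm}[ht]
\caption{$\textsc{Search}(\mathcal L,\sigma)$}\label{alg:search}
\begin{algorithmic}[1]
\STATE $h\gets$ the top route; $u\gets\infty$; create a stack that contains only $-1$
\LOOP
\STATE $x\gets$ the top of the stack
\STATE let $\mathcal W$ be the set of windows of $\mathcal L$ with value in $(x,u)$
\STATE $\beta\gets\infty$ if $\mathcal W=\emptyset$, and otherwise a fresh random budget with base $\sigma$
\IF{$\textsc{Probe}(x,\beta)$ succeeds}
\STATE $u\gets x$; pop the stack
\ELSIF{$\mathcal W=\emptyset$}
\RETURN $(x,u)$
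\ELSE
\STATE push the value of a uniformly random window of $\mathcal W$
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Lemma~\ref{lem:probe} gives the following invariant by induction.

\begin{invariant}\label{inv}
The stack entries increase from $-1$ at the bottom and are all less than $u$. Moreover, $\eps^*\le u$, and $h$ is a $u$-ceiling.
\end{invariant}

The next lemma is the reason for our choice of budgets. At a feasible threshold, the expected cost of a probe, even with a penalty of $\sigma$ for failing, is at most proportional to the area that it is expected to remove.

\begin{lemma}\label{lem:budget}
For a random budget $\beta$ with base $\sigma$ and any $\Delta\ge0$,
\begin{align}
\E\min\{\beta,\Delta\}&=O(\sigma^{1-\gamma}\Delta^\gamma),\label{eq:low}\\
\E\min\{\beta,\Delta\}+\sigma\Pr[\beta<\Delta]&=O(\Delta\Pr[\beta\ge\Delta]).\label{eq:high}
\end{align}
\end{lemma}
\begin{proof}
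We have $\E\min\{\beta,\Delta\}=\int_0^\Delta\Pr[\beta\ge z]\,dz=O\bigl(\int_0^\Delta(\sigma/z)^{1-\gamma}dz\bigr)$, which gives~\eqref{eq:low}. If $\Delta\le\sigma$, the left side of~\eqref{eq:high} equals $\Delta$, and $\Pr[\beta\ge\Delta]=1$. If $\Delta>\sigma$, the left side is $O(\sigma^{1-\gamma}\Delta^\gamma)$, and $\Delta\Pr[\beta\ge\Delta]=\Theta(\sigma^{1-\gamma}\Delta^\gamma)$ by~\eqref{eq:tail}.
\end{proof}

\begin{lemma}\label{lem:search}
Algorithm~\ref{alg:search} returns $x<\eps^*\le u$ such that no window of $\mathcal L$ has its value in $(x,u)$. Its expected running time is $O(mn+\sigma^{1-\gamma}(mn)^\gamma\log n)$.
\end{lemma}
\begin{proof}
The algorithm returns only when $\mathcal W=\emptyset$ and a probe with infinite budget has failed. Together with Invariant~\ref{inv}, this gives correctness.

Every iteration but the last pushes or pops, and there are no more pops than pushes. Up to a constant factor and an additive $O(\sigma)$, it therefore suffices to charge $1$ per flip and $\sigma$ per push. Call an iteration \emph{high} if $x\ge\eps^*$, and \emph{low} otherwise.

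Consider a high iteration and condition on everything before it. This fixes $\Delta$. If the budget is infinite, the charge is $\Delta$, and the area drops by $\Delta$. Otherwise, the expected charge is the left side of~\eqref{eq:high}, and the expected drop in area is $\Delta\Pr[\beta\ge\Delta]$. The total drop in any execution is at most $mn$. Summing the conditional expectations shows that all high iterations together have expected charge $O(mn)$.

Now consider a low iteration with interval $(x,u)$. Its probe fails. Unless it is the last iteration, it pushes a value $y$. If $y<\eps^*$, the next iteration is low and has interval $(y,u)$. If $y\ge\eps^*$, all iterations are high until $y$ is popped, and the iteration after that is low and has interval $(x,y)$. So the low iterations perform an ordinary binary search with random pivots. If $|\mathcal W|=N$ and the pivot has rank $r$, the next low iteration has at most $\max\{r-1,N-r\}$ windows. The expectation of this bound is at most $3N/4$. Initially $N\le2n^3$, so the expected number of low iterations is $O(\log n)$.

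The last iteration makes at most $mn$ flips. By~\eqref{eq:low} and $\sigma=O(mn)$, each other low iteration has conditional expected charge $O(\sigma^{1-\gamma}(mn)^\gamma)$.
\end{proof}

We keep $\sigma$ small by searching only a sample of the lanes. We use the following standard fact. If $g$ entries of a list of $N$ numbers are drawn independently and uniformly, then the expected number of entries that are strictly smaller than all drawn ones is at most
\begin{equation}\label{eq:sample}
\textstyle\sum_{r=1}^N(1-r/N)^g\le N/g.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\delta$ be a convex distance function in any dimension whose elementary operations take time $\tau\ge1$, and fix $\eta>0$. The \f distance of two curves with $m\le n$ edges can be computed exactly in $O(\tau(mn+n\log^{1+\eta}n))$ expected time. The expected working space, excluding that of the elementary operations, is $O(n)$.
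\end{theorem}
\begin{proof}
Partition the lanes into at most $2m$ \emph{groups}: each column forms a group, and the rows are taken $\lceil n/m\rceil$ at a time. A group has $O(n)$ lanes and sides. We maintain bounds $\eps^-<\eps^*\le\eps^+$, initially $-1$ and $\infty$. A group is \emph{active} if it has a window with value in $(\eps^-,\eps^+)$. By Lemma~\ref{lem:tools}(iii), we can find the active groups in $O(mn)$ steps. If there are none, then $\eps^*=\eps^+$, since $\eps^*$ is a window value, and Lemma~\ref{lem:route} gives the answer.

Otherwise, we perform a \emph{round}. We draw $g=4\lceil m^\gamma\rceil$ active groups independently and uniformly, and run Algorithm~\ref{alg:search} on their lanes with $\sigma=gn$. We then intersect $(\eps^-,\eps^+)$ with the interval returned. By Lemma~\ref{lem:search}, a round takes $O(mn+nm^{2\gamma}\log n)$ expected steps.

For each group, let its \emph{upper value} be its least window value that is at least $\eps^*$, or $\infty$ if there is none. Let its \emph{lower value} be its largest window value below $\eps^*$, or $-\infty$. A group stays active only if its upper value is smaller than those of all drawn groups, or its lower value is larger than those of all drawn groups. By~\eqref{eq:sample}, a round multiplies the expected number of active groups by at most $2/g\le1/(2m^\gamma)$. After $t\ge1/\gamma$ rounds, this expectation is at most $2^{1-t}$. So the expected number of rounds is $O(1)$.

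Comparing $m^{1-2\gamma}$ with $\log n$ shows that $m^{2\gamma}\log n\le m+(\log n)^{1/(1-2\gamma)}$. The time bound follows for small enough $\gamma$.

Windows can be counted and sampled one lane at a time, in $O(n)$ space. A probe also needs $O(n)$ space. Finally, the stack grows only by pushes, and the proof of Lemma~\ref{lem:search} bounds their expected number by $O(mn/\sigma+\log n)=O(n)$.
\end{proof}

\section{Polyhedral distance}\label{sec:polyhedral}

We first apply Theorem~\ref{thm:main} to $L_1$, whose unit ball has $2^d$ facets.

\begin{corollary}
For any fixed $\eta>0$, the \f distance under $L_1$ in $\R^d$ can be computed in $O(d(mn+n\log^{1+\eta}n))$ expected time.
\end{corollary}
\begin{proof}
A side is a sum of $d$ absolute values of linear functions. To minimize $S$ or $\max\{S,S'\}$, we use prune-and-search~\cite{Me}. Compute the values and one-sided derivatives at the median of the breakpoints in the current interval, and keep a part that contains a minimizer. Then merge the terms that have become linear. Half of the breakpoints disappear each time, so this takes $O(d)$ time. The same search on either side of a minimizer of $S$ finds the endpoints of the door. The strict door is empty if $\min S\ge\eps$, and otherwise omits only the endpoints at height $\eps$. With~\eqref{eq:pair}, we get $\tau=O(d)$.
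\end{proof}

Now let $\delta(p,q)=\max_{1\le f\le k}\langle\nu_f,q-p\rangle$ be given by its $k$ facets. Put $X_{if}=\langle\nu_f,p_i\rangle$ and $Y_{jf}=\langle\nu_f,q_j\rangle$. Even with these numbers at hand, the algorithm of~\cite{leash} spends $\Theta(k)$ time per cell, as does computing the doors directly. We avoid this by treating short windows in bulk and showing that few long windows matter. We use two known results.

\begin{lemma}[Le Gall~\cite{LG}]\label{lem:mm}
Fix $\eta>0$. If $m\le n$ and $D=O(m^{0.3})$, an $m\times D$ matrix and a $D\times n$ matrix can be multiplied with $O(mnD^\eta)$ arithmetic operations.
\end{lemma}

Le Gall proves the bound $N^{2+o(1)}$ for an $N\times N^{0.3}$ by $N^{0.3}\times N$ product. The stated form follows by cutting the output into squares of side $N=\min\{m,\lceil D^{10/3}\rceil\}$.

\begin{lemma}[Chazelle~\cite{Cha}]\label{lem:cut}
Given at most $N$ lines and $r\le N$, one can partition the plane in $O(Nr)$ time into $O(r^2)$ relatively open triangles, segments and points (possibly unbounded), and list the lines that cross each piece, so that each piece is crossed by at most $N/r$ lines. A line crosses a piece if it meets the piece without containing it.
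\end{lemma}

Assume $k\le m^{1/20}$. Since $d<k$, all $X_{if}$ and $Y_{jf}$ can be computed in $O(mn)$ time. Fix a threshold $\eps$, and call a window \emph{short} if it has at most $\kappa=\lceil\sqrt k\rceil$ sides.

\begin{lemma}\label{lem:short}
For any fixed $\eta>0$, after $O(mnk^{1/2+\eta})$ preprocessing time, we can obtain the flag of any short window in $O(1)$ time and its summary in $O(k)$ time.
\end{lemma}
\begin{proof}
We describe the rows; the columns are symmetric. With $e_{jf}=Y_{j+1,f}-Y_{jf}$, we have $L_{i,j}(\lambda)=\max_f(Y_{jf}+\lambda e_{jf}-X_{if})$. For real $z$, write the condition $Y_{jf}+\lambda e_{jf}-z\le\eps$ as $a_{jf}(z)\le\lambda\le b_{jf}(z)$, where
\[
\bigl(a_{jf}(z),b_{jf}(z)\bigr)=
\begin{cases}
\bigl((z+\eps-Y_{jf})/e_{jf},\ \infty\bigr)&\text{if }e_{jf}<0,\\
\bigl(-\infty,\ (z+\eps-Y_{jf})/e_{jf}\bigr)&\text{if }e_{jf}>0,\\
(\infty,\infty)&\text{if }e_{jf}=0\text{ and }z+\eps<Y_{jf},\\
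(-\infty,\infty)&\text{otherwise.}
\end{cases}
\]
Add an index $f=0$ with $a_{j0}=0$, $b_{j0}=1$ and $X_{i0}=0$. The door of $L_{i,j}$ is then $[\max_fa_{jf}(X_{if}),\min_fb_{jf}(X_{if})]$.

Each $a_{jf}$ is nonincreasing, and each $b_{jf}$ is nondecreasing. So the numbers $A$ and $B$ of a window are given by the same formula, with $X_{if}$ replaced by its minimum over the indices $i$ of the window. These minima do not depend on the row, and we tabulate them for all short ranges in $O(m\kappa k)$ time. It remains to compute the flags.

Fix an offset $0\le t<\kappa$. We have $a(L_{i,j})\le b(L_{i+t,j})$ exactly if there is no pair $(f,f')$ for which the point $(X_{if},X_{i+t,f'})$ lies in
\[
H_{jff'}=\{(z,z'):a_{jf}(z)>b_{jf'}(z')\}.
\]
This set is an open halfplane, the empty set, or the plane. We count such pairs for all $(i,j)$ at once, by the method that Matou\v sek~\cite{Ma} and Chan~\cite{Ch10} used for dominance and for geometric matrix products.

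For each $(f,f')$, apply Lemma~\ref{lem:cut} with $r=k^2$ to the boundary lines of the $n$ sets $H_{jff'}$. There are $D=O(k^6)$ triples $(f,f',Z)$ with $Z$ a piece for $(f,f')$. Form a $0/1$ matrix that records, for each $i$ and each triple, whether $(X_{if},X_{i+t,f'})\in Z$. Form a second one that records, for each triple and each $j$, whether $Z\subseteq H_{jff'}$. This takes $O(nD)=O(mn)$ time.

The product of the two matrices counts the desired pairs, except those for which the boundary of $H_{jff'}$ crosses the piece containing the point. We test these directly. There are at most $n/r$ such rows $j$ for each $(i,f,f')$, which gives $O(mn)$ tests. By Lemma~\ref{lem:mm}, one offset takes $O(mnk^\eta)$ time in total.

Finally, by Lemma~\ref{lem:window}, the flag of $L_{i,j},\dots,L_{i+t,j}$ is true exactly if $a(L_{i,j})\le b(L_{i+t,j})$ and its two subwindows with $t$ sides have true flags. We compute all flags in order of increasing $t$.
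\end{proof}

\begin{theorem}\label{thm:poly}
Let $\delta$ be a polyhedral distance function with $k\le m^{1/20}$ facets, and fix $\eta>0$. We can decide whether $\dF(P,Q)\le\eps$ deterministically in $O(mnk^{1/2+\eta})$ time. If all $X_{if}$ and $Y_{jf}$ are word-size integers of absolute value at most $U$, where $U\ge2$, we can compute $\dF(P,Q)$ exactly in $O(mnk^{1/2+\eta}\log U)$ time.
\end{theorem}
\begin{proof}
Call a side \emph{reachable} if it is crossed by the last step of an initial part of a route, where all windows of this part have value at most $\eps$. Then $\eps^*\le\eps$ exactly if the left or bottom side of the last cell is reachable.

Call $i'$ an \emph{entrance} of row $j$ if $B_{i',j}$ is reachable or $(i',j)=(0,0)$. The side $L_{i,j}$ is reachable exactly if $w(L_{i'+1,j},\dots,L_{i,j})\le\eps$ for some entrance $i'<i$. It suffices to test the last such entrance, since its window is contained in the others. Columns are symmetric. We can therefore process the cells row by row, keeping one window per lane. This window is reset to empty at each entrance and grows by one side per cell. We need its flag after every step.

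While the window is short, we look up the flag. Whenever its length reaches a positive multiple of $\kappa$, we compute its summary from the previous such summary and that of the last $\kappa$ sides. We then find by binary search how many of the next $\kappa$ sides can be appended before the flag becomes false. This answers the next $\kappa$ tests in advance and takes $O(k\log k)$ time by Lemma~\ref{lem:short}. It happens at most once for every $\kappa$ appended sides, so the total time is $O(mn\sqrt k\log k)$. Lemma~\ref{lem:route} completes the decision.

For integer data, $w(S,S')$ is the optimum of a linear program in $(\lambda_1,\lambda_2,\eps)$ with integer coefficients of size $O(U)$. By Cramer's rule and Lemmas~\ref{lem:window} and~\ref{lem:route}, $\dF(P,Q)$ is a fraction in $[0,2U]$ with denominator $U^{O(1)}$. Bisection isolates it after $O(\log U)$ decisions, and continued fractions recover it.
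\end{proof}

For example, under $L_\infty$ we have $k=2d$. For $2d\le m^{1/20}$ and polynomially bounded integer coordinates, the running time is $O(mnd^{1/2+\eta}\log n)$.

\section{Euclidean distance}\label{sec:euclidean}

For the Euclidean distance, $S(\lambda)^2$ is a quadratic polynomial whose leading coefficient depends only on the lane~\cite{leash}. Suppose that we know all inner products $\langle p_i,q_j\rangle$, and the inner products of equal or consecutive vertices of each curve. Then we can write down any such polynomial in constant time. Allowing square roots, as usual, we get $\tau=O(1)$.

The additive term in Theorem~\ref{thm:main} arises because every iteration spends $\Omega(n)$ time. We remove it by discarding sides that cannot determine a summary, using the pairing method of Megiddo~\cite{Me}.

Let $s=\lceil\sqrt n\rceil$, and cut each column lane into \emph{blocks} of $s$ sides, the last one possibly shorter. There are at most $ms$ blocks. We compute all their values in $O(mn)$ expected time by Lemma~\ref{lem:tools}(ii). A \emph{sketch} for $[x,u)$ stores two nonempty lists of sides from each block, with the following property. For every $\eps\in[x,u)$ that is at least the value of the block, the first list contains a side with the largest $a(S)$ in the block, and the second contains one with the smallest $b(S)$. The \emph{size} of a sketch is $ms$ plus the total length of its lists.

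\begin{lemma}\label{lem:fastprobe}
Given a sketch of size $\sigma$ for $[x,u)$, a probe at $\eps\in[x,u)$ takes $O(\sigma+\min\{\beta,\Delta\})$ time.
\end{lemma}
\begin{proof}
The row windows of a route have $m-1$ sides in total, and we create their queues only when needed. Each column window consists of whole blocks and fewer than $2s$ other sides. We put these on the outgoing stack, with each whole block as a single entry. The flag of a block follows from its value. If it is true, the sketch gives $A$ and $B$; if it is false, they are irrelevant. This takes $O(\sigma)$ time. When a side is to be deleted from a block entry, we replace the entry by its sides. For all but the last such block in a column, the flips that delete these sides pay for the replacement. The last blocks cost $O(ms)$ together.
\end{proof}

\begin{lemma}\label{lem:sketch}
In $O(mn)$ expected time, we can find $x<\eps^*\le u$ and a sketch for $[x,u)$ in which every list has length one.
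\end{lemma}
\begin{proof}
Let $S,S'$ be two sides of a lane. Since $S^2-S'^2$ is linear, their graphs coincide or meet at most once. The \emph{events} of the pair are the two minima, the four heights at $\lambda=0$ and $\lambda=1$, and the height of the meeting point if it is unique.

Suppose that none of these at most seven events lies in $(x,u)$. Then either one of the doors is empty throughout $[x,u)$, or both are nonempty throughout $(x,u)$. In the latter case, each left endpoint is either always $0$, or always a point at height $\eps$ that moves continuously. So the two left endpoints keep a fixed weak order on $(x,u)$, and so do the right endpoints. If both doors are nonempty at $x$, these orders also hold at $x$, by continuity from the right. In all cases, if $S$ and $S'$ are in the same list, we can drop one of them in constant time.

We modify Algorithm~\ref{alg:search}. Every stack entry $x$ carries a sketch for $[x,u)$, in which the sides of each list are paired up, with at most one left over. The sketch stays valid when $u$ decreases. The initial lists are the whole blocks.

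An iteration first \emph{prunes} the top sketch. As long as there are pairs and at most half of them have an event in $(x,u)$, it drops one side from each pair without such an event and forms new pairs. Let $E$ be the sum of the list lengths minus the number of lists. There are at least $E/2$ pairs, so each pruning step multiplies $E$ by at most $3/4$. Pruning therefore takes time linear in the size of the sketch.

The events in $(x,u)$ now take the role of $\mathcal W$. After pruning, there are none exactly if all lists have length one. The base $\sigma$ of the budget is the size of the pruned sketch. A push stores the median event in $(x,u)$, together with a copy of the sketch and its pairing.

Apart from flips, an iteration takes time linear in the size of the sketch with which it starts, by Lemma~\ref{lem:fastprobe}. Consider a push made with base $\sigma$. The next iteration, and the iteration after the matching pop, both start with a sketch of size $\sigma$. So, after $O(mn)$ time for the first iteration, we may again charge $1$ per flip and $\sigma$ per push. As in Lemma~\ref{lem:search}, inequality~\eqref{eq:high} bounds the expected charge of the high iterations by $O(mn)$.

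From one low iteration to the next, the number of events of the current pairing in the interval is at least halved. Since $7/16<1/2$, a pruning step occurs at least once in every four low iterations. Hence there are $O(\log n)$ low iterations, and the $t$-th has base $\sigma_t=O(mn(3/4)^{t/4}+ms)$. By~\eqref{eq:low}, their expected charge is
\[
O\Bigl(mn+\sum_t\sigma_t^{1-\gamma}(mn)^\gamma\Bigr)=O\bigl(mn+mn(s/n)^{1-\gamma}\log n\bigr)=O(mn).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:euclid}
Given the inner products above, the Euclidean \f distance can be computed in $O(mn)$ expected time, for all $m$, $n$ and $d$. Thus it can be computed from the coordinates in $O(mnd)$ expected time, and in $O(mnd^\eta)$ expected time for any fixed $\eta>0$ if $d\le m^{0.3}$.
\end{theorem}
\begin{proof}
Start with Lemma~\ref{lem:sketch}. Suppose that a column window $W$ has its value in $(x,u)$. Replace each whole block in $W$ by its at most two listed sides, in lane order. Let $v$ be the maximum of the value of the resulting sequence and the values of these blocks. Then $v\le w(W)$. At the threshold $\max\{v,x\}\in[x,u)$, the replacement does not change the summary, so $w(W)\le\max\{v,x\}$. Hence $w(W)=v$, and we can compute it in $O(s)$ expected time. A row window takes $O(m)$ expected time.

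We now proceed in rounds. Using Lemma~\ref{lem:tools}(iii), we find all windows with value in $(x,u)$, as ranges, in $O(mn)$ time. If there are none, then $\eps^*=u$. Otherwise, we draw $g=4\lceil n^{1/4}\rceil$ of them independently and uniformly, and compute their values. Starting from the top route, we probe the distinct values in decreasing order with infinite budget, until one fails or none is left. Each success lowers $u$, and the failure raises $x$. The successes make at most $mn$ flips together, and so does the failure. By Lemma~\ref{lem:fastprobe}, the round takes $O(mn+gms)=O(mn)$ expected time.

Afterwards, no drawn value lies in $(x,u)$. Applying~\eqref{eq:sample} on both sides of $\eps^*$ shows that the expected number of windows is multiplied by at most $2/g$. Initially there are at most $2n^3$, so the expected number of rounds is $O(1)$.

The inner products take $O(mnd)$ time directly, or $O(mnd^\eta)$ time by Lemma~\ref{lem:mm}.
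\end{proof}

\section{Lower bound}\label{sec:lower}

We show that Theorem~\ref{thm:main} is optimal for $m\ge\log^{1+\eta}n$, even against stronger operations. The algorithm knows the curves, but it learns about the norm only through \emph{queries}. A query names any plane through the origin and reveals the norm on that whole plane. One query determines the function on a side, so an elementary operation or a distance evaluation can be answered with at most two queries.

\begin{theorem}\label{thm:lower}
For all $m\ge2$ and $n\ge6$, there are curves in $\R^3$ with $m$ and $n$ edges that have the following property. Any algorithm that computes their \f distance with probability at least $2/3$ under every norm makes $\Omega(mn)$ queries in expectation on some norm.
\end{theorem}
\begin{proof}
The curves follow the pattern of Bringmann's OR-gadget~\cite{Br}. Let $M=\lfloor(m+1)/3\rfloor$ and $N=\lfloor(n-4)/2\rfloor$. Choose algebraically independent numbers $\alpha_1,\dots,\alpha_M,\beta_1,\dots,\beta_N$ in $(0,1/4)$. With notation local to this proof, put
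\begin{gather*}
p_i=(\alpha_i,0,1-\alpha_i^2),\qquad q_j=(0,\beta_j,\beta_j^2),\qquad v^\pm=(\pm\tfrac12,0,0),\\
s^\pm=(\pm1,0,-\tfrac12),\qquad r=(0,0,-\tfrac12),\qquad o=(0,0,\tfrac12).
\end{gather*}
The curves have the vertex sequences
\[
P\colon\ v^-,p_1,v^+,\ v^-,p_2,v^+,\ \dots,\ v^-,p_M,v^+,\qquad
Q\colon\ o,s^-,r,q_1,r,\dots,r,q_N,r,s^+,o.
\]
We subdivide edges to reach exactly $m$ and $n$. Let $\varphi(x,y,z)=x^2+y^2+|z|$. The body $K=\{\varphi\le1\}$ is symmetric and strictly convex, and every $z_{ij}=p_i-q_j$ lies on its boundary. For a small $\zeta>0$, let $K_{ij}$ be the convex hull of $K$ and $\pm(1+\zeta)z_{ij}$.

\emph{With unit ball $K$, the distance is at least $1$.} Suppose that some traversal keeps the distance below $1$. The third coordinate on $P$ is nonnegative. So when $Q$ is at $s^-$, the first coordinate $x$ on $P$ satisfies $(x+1)^2<1/2$, and hence $x<-1/4$. Likewise, $x>1/4$ when $Q$ is at $s^+$. In between, $P$ must pass some $p_i$. If $Q$ is then on $s^-r$ or $rs^+$, the difference has $\varphi\ge3/2-\alpha_i^2>1$. Otherwise $Q$ is at a point $(1-\theta)q_j+\theta r$ with $\theta\in[0,1]$, and the difference has $\varphi=1+\theta(1/2-(1-\theta)\beta_j^2)\ge1$. This is a contradiction.

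\emph{With unit ball $K_{ij}$, the distance is less than $1$.} Move on one curve at a time, as follows: on $P$ to the copy of $v^-$ before $p_i$; on $Q$ to $q_j$; on $P$ through $p_i$ to $v^+$; on $Q$ to its end; on $P$ to its end. Every pair of vertices met in this way has a difference with $\varphi\le3/4$, except for $(p_i,q_j)$. That pair has distance at most $1/(1+\zeta)$. Convexity handles the points in between.

\emph{One query distinguishes $K$ from at most two of the $K_{ij}$.} We first show that any three of the vectors $z_{ij}=(\alpha_i,-\beta_j,1-\alpha_i^2-\beta_j^2)$ are linearly independent. It suffices that their determinant is a nonzero polynomial. If all three share $i$, it is $\pm\alpha_i$ times a Vandermonde determinant, and similarly if they share $j$. Otherwise, its part of degree two is the determinant with rows $(\alpha_i,-\beta_j,1)$. This is nonzero, because three points of a generic grid are collinear only along a grid line. By continuity, there is a $\rho>0$ such that no plane through the origin meets three of the balls of radius $\rho$ around the $z_{ij}$.

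Up to sign, every point of $K_{ij}\setminus K$ lies on a segment from $(1+\zeta)z_{ij}$ that meets $K$ only in its other endpoint $y$. All such endpoints tend to $z_{ij}$ as $\zeta\to0$. Otherwise, a limit would give a segment between two distinct points of $K$ that avoids its interior, contrary to strict convexity. So for small $\zeta$, the set $K_{ij}\setminus K$ lies within distance $\rho$ of $\pm z_{ij}$. This proves the claim.

Run the algorithm on $K$ and on $K_{ij}$ with the same random choices. With probability at least $1/3$, both answers are correct and therefore different. In that event, the run on $K$ has made a query that distinguishes $K$ from $K_{ij}$. Summing over all $(i,j)$, the expected number of queries on $K$ is at least $MN/6$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

For general convex distance functions, computing the \f distance takes $\Theta(mn)$ elementary operations in expectation, provided that $m\ge\log^{1+\eta}n$. The algorithm needs only stacks and lists. For the Euclidean distance, the upper bound holds without a condition on $m$. We leave three questions open.

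\paragraph{Very short curves.}
We have not removed the term $n\log^{1+\eta}n$ for general distance functions. Section~\ref{sec:euclidean} relies on two sides of a lane crossing only a bounded number of times. Do $O(mn)$ operations always suffice?

\paragraph{Derandomization.}
Theorem~\ref{thm:main} uses randomness both for its budgets and for its pivots. We do not know whether the same bound can be reached deterministically.

\paragraph{Many facets.}
The exponent $1/2$ in Theorem~\ref{thm:poly} comes from balancing short windows against long ones. Can it be lowered, and can the exact distance for real coordinates be found within the same bound?

\end{document}
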